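# A second-moment proof that the 3-ball is a local pessimum for lattice covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kallus proved that every origin-symmetric convex body close to the three-dimensional ball, other than an ellipsoid, has a thinner lattice covering than the ball. We give a short proof. Put the body in isotropic position, at $L^2$ distance $\delta$ from the ball, and fit a randomly rotated body-centred cubic lattice to it. The positive part of the first-order gain in determinant has mean at least $c\delta^{4/3}$, while the error has mean at most $C\delta^{3/2}$.

## 1. Introduction

The lattice covering density of a convex body $K\subset\mathbb R^3$ is
$$\vartheta(K)=\inf\{\operatorname{vol}K/\det\Gamma:\ \Gamma\text{ a lattice},\ K+\Gamma=\mathbb R^3\}.$$
It is invariant under invertible linear maps. For the unit ball $B$, Bambah [2] proved that the body-centred cubic lattice is optimal (see also [3]):
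$$\vartheta(B)=5\sqrt5\,\pi/24. \tag{1}$$
We give a new proof of the main theorem of [5].

**Theorem** (Kallus [5, Theorem 4]). *There is $\varepsilon>0$ such that every origin-symmetric convex body $K$ that satisfies $(1-\varepsilon)B\subseteq K\subseteq(1+\varepsilon)B$ and is not an ellipsoid has $\vartheta(K)<\vartheta(B)$.*

**The previous proof.** Kallus's proof is the only one I know. It rests on four ingredients:

- a first-order estimate for the determinant, obtained from eutaxy and a perturbed periodic triangulation;
- the nonvanishing of a six-term sum of Legendre polynomials, proved by following their recurrences modulo 16, together with a rate of convergence from Bernstein's inequality;
- the bounded invertibility, on a subspace of $L^1(S^2)$, of convolution with a singular zonal measure;
- a lemma that removes the second harmonic of the radial function by a linear map.

The proofs of the last two are in the companion paper [6].

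**What is new.** We keep Kallus's plan of deforming a well-chosen rotation of the optimal lattice, and Lemma 2 is an explicit form of his linearization. The simplifications are these.

1. *The $L^1$ inversion theorem is eliminated.* A finite-difference estimate (Lemma 3) makes the mean error so small that Parseval's identity and a second-moment bound suffice. No rate of decay for Legendre polynomials is needed.
2. *The Legendre recurrences are eliminated.* One explicit harmonic polynomial and one congruence settle all degrees at once (Lemma 4).
3. *The geometric preparation is direct.* The covering criterion follows by coning over the boundary of a tetrahedron, and the normalizing linear map is given by a formula.

Some of the tools have precedents. Isotropic position is used to control second harmonics near the ball in [1]. Inequality (4) below is analogous to one of Vitale for support functions [8]. Lemma 1 is an easy case of a covering criterion of Lian and Xue [7], who note that their criterion also follows from a lemma of Balitskiy. We prove everything we need from these sources. The only results quoted are (1) and the textbook facts on spherical harmonics stated in Section 4.

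**Notation.** The letters $c,C$ denote positive absolute constants that may change from line to line, and the constants in $O(\cdot)$ are absolute. We write $|x|$ for the Euclidean norm and $|x|_1=\sum|x_i|$. Integrals and $L^2$ norms on $S^2$ use the uniform probability measure. The symbol $\mathbb E$ denotes the mean over a Haar-random rotation $U\in SO(3)$.

## 2. Six tetrahedra

For each permutation $(i,j,k)$ of $(1,2,3)$, let $\Delta_{ijk}$ be the tetrahedron with vertices
$$(e_j\pm2e_i)/\sqrt5,\qquad(-e_j\pm2e_k)/\sqrt5 .$$
These are unit vectors with sum zero, so $0$ is an interior point. Also $\Delta_{kji}=-\Delta_{ijk}$. The 24 vertices of the six tetrahedra are distinct, and they form the set $V$ of signed permutations of $(0,1,2)/\sqrt5$.

Let $\Lambda$ be the lattice with basis $b_i=\frac2{\sqrt5}(e_1+e_2+e_3-2e_i)$, $i=1,2,3$. Its determinant is $32/(5\sqrt5)$, so (1) says that
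$$\vartheta(B)=\operatorname{vol}B/\det\Lambda .$$
Ordering the coordinates with respect to this basis cuts the fundamental parallelepiped into the six tetrahedra
$$\operatorname{conv}\{0,\ b_i,\ b_i+b_j,\ b_i+b_j+b_k\}=\Delta_{ijk}+(e_j+2e_k)/\sqrt5 .$$
Thus space is covered by translates of the $\Delta_{ijk}$ whose vertices lie in $\Lambda$.

**Lemma 1.** *There is $\kappa<1$ with the following property. If an origin-symmetric convex body $L\supseteq\kappa B$ contains a translate of each of the six tetrahedra, then $L+\Lambda=\mathbb R^3$.*

*Proof.* It suffices to cover each of the six tetrahedra $\Delta$ by the four bodies $v+L$, where $v$ is a vertex of $\Delta$. Define $\kappa$ by $\kappa^2=1-\operatorname{dist}(0,\partial\Delta)^2$; this is the same for all six. If $y\in\partial\Delta$ has barycentric coordinates $\alpha_v$, then
$$\sum_v\alpha_v|y-v|^2=1-|y|^2\le\kappa^2 .$$
So the four bodies cover $\partial\Delta$. They also have a common point: if $\Delta-p\subseteq L$, then $p\in v+L$ for every vertex $v$, because $L=-L$. Every point of $\Delta$ lies on a segment from $p$ to a point of $\partial\Delta$, and by convexity this segment lies in one of the four bodies. ∎

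**Lemma 2.** *Let $a:V\to\mathbb R$ be even, with mean $\bar a$. There are a matrix $A$ and six vectors $t_\Delta$, depending linearly on $a$, such that $\operatorname{tr}A=3\bar a$ and*
$$\langle v,\,Av+t_\Delta\rangle=a(v)\quad\text{for every vertex $v$ of each of the six tetrahedra $\Delta$.}$$

*Proof.* Let $a_j$ be the mean of $a$ over the vertices of $\Delta_{ijk}$. It depends only on $j$, since $a$ is even, and $a_1+a_2+a_3=3\bar a$. Let $A$ be diagonal with $A_{jj}=6\bar a-5a_j$. Then $\operatorname{tr}A=3\bar a$, and the mean of $\langle v,Av\rangle$ over the vertices of $\Delta_{ijk}$ is
$$\frac{2A_{ii}+A_{jj}+2A_{kk}}5=\frac{2\operatorname{tr}A-A_{jj}}5=a_j .$$
Hence $a(v)-\langle v,Av\rangle$ sums to zero over the vertices of each $\Delta$. These four vertices span $\mathbb R^3$ and sum to zero, so every function on them with sum zero equals $\langle v,t_\Delta\rangle$ for a unique vector $t_\Delta$. ∎

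## 3. A finite-difference estimate

**Lemma 3.** *Let $N$ be a norm on $\mathbb R^3$, let $v\in S^2$, and let $r>0$. Suppose that $\big|N(x)-|x|\big|\le m$ at the seven points $x=v$ and $x=v\pm re_i$. Then, whenever $|d|_1\le r$,*
$$N(v+d)\le N(v)+\langle v,d\rangle+|d|_1\Big(\frac r2+\frac{2m}r\Big).$$

*Proof.* Since $|v\pm re_i|=\sqrt{1\pm2rv_i+r^2}\le1\pm rv_i+r^2/2$, we have
$$N(v\pm re_i)\le N(v)\pm rv_i+r^2/2+2m .$$
The point $v+d$ is the convex combination that puts weight $|d_i|/r$ on $v+\operatorname{sgn}(d_i)\,re_i$ and the remaining weight on $v$. The claim follows from the convexity of $N$. ∎

## 4. The second moment

Let $H_l$ be the space of real homogeneous harmonic polynomials of degree $l$, restricted to $S^2$. Then $L^2(S^2)$ is the orthogonal sum of the $H_l$, and the quadratic forms restrict to $H_0\oplus H_2$. We use three standard facts about the Legendre polynomials $P_l$; see [4, Chapter 3].

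- **(H1)** For $Y\in H_l$ and $x\in S^2$, the mean of $Y$ over the circle $\{y\in S^2:\langle x,y\rangle=t\}$ is $P_l(t)Y(x)$.
- **(H2)** If $(Y_j)$ is an orthonormal basis of $H_l$, then $\sum_jY_j(x)Y_j(y)=(2l+1)P_l(\langle x,y\rangle)$.
- **(H3)** $P_l(\pm1)=(\pm1)^l$, and $P_l(t)\to0$ as $l\to\infty$ for each $t\in(-1,1)$.

**Lemma 4.** *Let $f$ be a continuous even function on $S^2$ that is orthogonal to all quadratic forms, and put $F(U)=\frac1{24}\sum_{v\in V}f(Uv)$. Then $\mathbb EF=0$ and $\mathbb EF^2\ge c\|f\|_2^2$.*

*Proof.* Write $f=\sum f_l$, where $f_l\in H_l$ and $l=4,6,8,\dots$. Each $Uv$ is uniform on $S^2$, so $\mathbb EF=0$.

Given $Uv=x$, the point $Uw$ is uniform on the circle $\langle x,y\rangle=\langle v,w\rangle$. So (H1) gives
$$\mathbb E\,f(Uv)f(Uw)=\sum_lP_l(\langle v,w\rangle)\|f_l\|_2^2,$$
first for finite sums and then in general by continuity in $L^2$. Therefore $\mathbb EF^2=\sum_l\gamma_l\|f_l\|_2^2$, where, by (H2),
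$$\gamma_l=\frac1{24^2}\sum_{v,w\in V}P_l(\langle v,w\rangle)=\frac1{2l+1}\sum_j\Big(\frac1{24}\sum_{v\in V}Y_j(v)\Big)^2 .$$
By (H3), $\gamma_l\to1/12$ along even $l$, since only the 48 terms with $w=\pm v$ survive. It remains to show that $\gamma_{2k}>0$ for every $k\ge2$. For this it suffices to find one homogeneous harmonic polynomial of degree $2k$ whose sum over $\sqrt5\,V$ is not zero. Complex coefficients are allowed, since we can take real and imaginary parts.

Take $z^{2k}$, where $z=x_1+x_2+\sqrt{-2}\,x_3$. It is harmonic because $1+1-2=0$. With $\omega=4\sqrt{-2}$, the values on $\sqrt5\,V$ are:

| $x_3$ | $z$ | $z^2$ |
|---|---|---|
| $0$ | $\pm1,\ \pm3$ | $1,\ 9$ |
| $\pm1$ | $\pm2\pm\sqrt{-2}$ | $2\pm\omega$ |
| $\pm2$ | $\pm1\pm2\sqrt{-2}$ | $-7\pm\omega$ |

Each of the six values of $z^2$ occurs four times, so
$$\frac14\sum_{\sqrt5\,V}z^{2k}=1+9^k+(2+\omega)^k+(2-\omega)^k+(-7+\omega)^k+(-7-\omega)^k .$$
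The odd powers of $\omega$ cancel, and $\omega^2=-32$. So the right side is an integer congruent to
$$1+9^k+2\cdot2^k+2(-7)^k\equiv4\pmod 8\qquad(k\ge2).$$
In particular, it is not zero. ∎

## 5. Proof of the theorem

Throughout, $\varepsilon$ is a sufficiently small absolute constant.

**Step 1: isotropic position.** Write $\int_Bxx^{\mathsf T}dx=\beta I$ and $\int_Kxx^{\mathsf T}dx=\beta M$. Then $(1-\varepsilon)^5I\le M\le(1+\varepsilon)^5I$. The matrix
$$T=(\det M)^{1/10}M^{-1/2}=I+O(\varepsilon)$$
satisfies $(\det T)\,TMT=I$. Replace $K$ by $TK$. The new body is within $O(\varepsilon)$ of $B$, and $\int_Kq=\int_Bq$ for every quadratic form $q$.

Let $N$ be the norm with unit ball $K$. In polar coordinates, the last identity says that the even function
$$f=(N^{-5}-1)/5\quad\text{on }S^2$$
is orthogonal to all quadratic forms. In particular $\int_{S^2}N^{-5}=1$, so Jensen's inequality gives
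$$\frac{\operatorname{vol}K}{\operatorname{vol}B}=\int_{S^2}N^{-3}\le1. \tag{2}$$

Put
$$g(x)=N(x)-|x|,\qquad h=\max_{S^2}|g|,\qquad\delta=\|g\|_{L^2(S^2)} .$$
The function $g$ is positively homogeneous on $\mathbb R^3$. Since $K\neq B$, we have $0<\delta\le h\le C\varepsilon$. On $S^2$ we have $N=1+g$, so
$$f=-g+O(g^2),\qquad\text{and hence}\qquad \tfrac12|g|\le|f|\le2|g|. \tag{3}$$
Let $F$ be as in Lemma 4.

**Step 2: the gain.** Apply Lemma 3 with $r=\sqrt h$ and $m=2h$. Unit vectors $u,v$ satisfy $\langle v,u-v\rangle\le0$. Using the lemma in both directions, we get
$$|g(u)-g(v)|\le h/2\qquad\text{if }u,v\in S^2\text{ and }|u-v|_1\le\sqrt h/9 .$$
Choose $v$ with $|g(v)|=h$. Then $|g|\ge h/2$ on a cap of measure at least $ch$. So $\delta^2\ge ch^3$, that is,
$$h\le C\delta^{2/3}. \tag{4}$$
Let $F_+=\max(F,0)$. We have $\mathbb EF=0$ and $|F|\le2h$, so Lemma 4, (3) and (4) give
$$\mathbb EF_+=\tfrac12\,\mathbb E|F|\ \ge\ \frac{\mathbb EF^2}{4h}\ \ge\ \frac{c\,\delta^2}h\ \ge\ c\,\delta^{4/3}. \tag{5}$$

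**Step 3: the error.** From now on let $r=\sqrt\delta$. Let $W$ be the set of points $v$ and $v\pm re_i$ with $v\in V$ and $i=1,2,3$. Define
$$m=m(U)=\max_{w\in W}|g(Uw)|,\qquad R=R(U)=mr+m^2/r .$$
The set $W$ has at most $168$ points, each of length at most $2$. Hence
$$\mathbb Em^2\le\sum_{w\in W}\mathbb E\,g(Uw)^2=\sum_{w\in W}|w|^2\delta^2\le C\delta^2 .$$
It follows that $\mathbb Em\le C\delta$ and
$$\mathbb ER\le C\delta^{3/2}. \tag{6}$$
Also, by (4) and $r\le 1$, every $U$ satisfies
$$m\le2h\le C\delta^{1/6}r\qquad\text{and}\qquad m^2\le R. \tag{7}$$

**Step 4: a covering lattice for each rotation.** Fix $U$ and apply Lemma 2 to $a(v)=f(Uv)$. For each vertex $v$ of each $\Delta$, put $d_v=Av+t_\Delta$. Then
$$\operatorname{tr}A=3F(U),\qquad\langle v,d_v\rangle=f(Uv).$$
By linearity and (3), $\|A\|\le Cm$ and $|d_v|_1\le Cm$. So $|d_v|_1\le r$ by (7), and Lemma 3 applies to the norm $x\mapsto N(Ux)$:
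$$N(U(v+d_v))\le1+g(Uv)+f(Uv)+CR .$$
By (3), $g(Uv)+f(Uv)=O(m^2)$. So the right side is at most $\lambda:=1+C_1R$ for an absolute constant $C_1>0$. By convexity,
$$U\big((I+A)\Delta+t_\Delta\big)\subseteq\lambda K\qquad\text{for all six }\Delta .$$

Put $G=\lambda^{-1}U(I+A)$. The last inclusion shows that $G^{-1}K$ contains a translate of each $\Delta$. It also contains $\kappa B$, because $|x|\le\kappa$ implies $N(Gx)\le(1+h)(1+\|A\|)\kappa\le1$ when $\varepsilon$ is small. By Lemma 1,
$$K+G\Lambda=\mathbb R^3 .$$
We have $\lambda^{-3}\ge1-3C_1R$ and $\det(I+A)=1+3F(U)+O(m^2)\in(0,2)$. Therefore, for an absolute constant $C_2>0$,
$$\det G\ge1+3F(U)-C_2R(U). \tag{8}$$

**Step 5: choosing the rotation.** By (5) and (6), and since $\delta$ is small,
$$\mathbb E\,(3F_+-C_2R)\ \ge\ c\,\delta^{4/3}-C\delta^{3/2}\ \ge\ c_0\,\delta^{4/3}$$
for an absolute constant $c_0>0$. Choose $U$ with $3F_+(U)-C_2R(U)\ge c_0\delta^{4/3}$. Since $R\ge0$, this forces $F_+(U)>0$, so $F(U)=F_+(U)$. By (8), $\det G\ge1+c_0\delta^{4/3}$. Using (2) and (1), we conclude that
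$$\vartheta(K)\le\frac{\operatorname{vol}K}{\det G\,\det\Lambda}\le\frac{\vartheta(B)}{1+c_0\delta^{4/3}}<\vartheta(B).\qquad∎$$

**Remark (stability).** Let $D(K)$ be the least $D\ge0$ such that $E\subseteq K\subseteq(1+D)E$ for some centred ellipsoid $E$. Since $D(K)\le Ch$, the last display and (4) give
$$\vartheta(K)\le\vartheta(B)-c\,D(K)^2$$
for symmetric $K$ near $B$. This bound can also be deduced from the $L^1$ estimate at the end of Kallus's proof.
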